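\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{constr}[subsubsection]{Construction}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{warn}[subsubsection]{Warning}
\newtheorem{notat}[subsubsection]{Notation}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
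\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Ei}{\mathcal{E}_\infty}
\newcommand{\MSp}{\mathbf{MSp}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Maps}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\title[Derived nilpotent invariance without homotopy invariance]{Derived nilpotent invariance without homotopy invariance in spectral algebraic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

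\begin{abstract}
We study stable motivic homotopy theory over spectral algebraic spaces without imposing $\A^1$-invariance.
We show that its telescopic localization at any height $n\ge1$ depends only on the $(n+1)$-truncation of the structure sheaf: at that height, inverting the projective line already kills all the remaining homotopy groups.
It follows that no motivic spectrum detects the redshift in the algebraic K-theory of commutative ring spectra.
\end{abstract}

\maketitle
\parskip 0.2cm

\section{Introduction}

Let $R$ be a connective $\Ei$-ring.
Call an $R$-algebra \emph{smooth} if it is finitely presented and its cotangent complex is finitely generated projective.
The $\A^1$-homotopy theory of these algebras is known to collapse:

\begin{thm}[Khan, Cisinski--Khan]\label{thm:khan}
The $\infty$-category of $\A^1$-invariant Nisnevich sheaves on smooth $R$-algebras is equivalent to the Morel--Voevodsky $\infty$-category of the ordinary ring $\pi_0R$.
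\end{thm}

Invariance under $R\to\pi_0R$ is \cite[Thm.~A]{Kh}, where it is deduced from a spectral localization theorem, and the comparison with classical geometry is in \cite{CK}.
Algebraic K-theory, which one would like a motivic theory of ring spectra to explain, behaves in the opposite way.
Fix a prime $p$, and let $T(n)$ be the telescope of a $v_n$-self map of a finite spectrum of type $n$.

\begin{thm}[Mitchell; Yuan, Burklund--Schlank--Yuan]\label{thm:redshift}
Let $n\ge2$.
The spectrum $\K(\pi_0R)$ is $T(n)$-acyclic.
If $R$ is not $T(n-1)$-acyclic, then $\K(R)$ is not $T(n)$-acyclic.
\end{thm}

See \cite{Mi,Yu,BSY}.
The second assertion is called \emph{redshift}, and computations exhibiting it led Rognes to propose a motivic cohomology of ring spectra \cite{Rog}.
It is natural to blame Theorem~\ref{thm:khan} on $\A^1$-invariance.
Indeed, for derived schemes, Annala--Iwasa \cite{AI} and Annala--Hoyois--Iwasa \cite{AHI} have developed motivic spectra without that axiom.
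Their theory is not nil-invariant and does represent K-theory.

We ask whether the same remedy works for ring spectra, and show that it does not.
For a spectral algebraic space $S$, let $\MSp(S)$ be obtained from Nisnevich sheaves of spectra on smooth $S$-spaces by $\otimes$-inverting the pointed smooth projective line.
We impose neither $\A^1$-invariance nor blow-up excision.
Write $\MSp(S)_{T(n)}$ for its $T(n)$-localization, and let $n\ge1$.
Our results are as follows (see Theorems~\ref{thm:truncation}, \ref{thm:classical} and \ref{thm:K}).

\begin{thmX}\label{thm:A}
Let $i:S'\to S$ be a morphism of spectral algebraic spaces which is invertible on $(n+1)$-truncations.
Then $i^*:\MSp(S)_{T(n)}\to\MSp(S')_{T(n)}$ is an equivalence.
\end{thmX}

\begin{thmX}\label{thm:B}
Suppose that $2p\ge n+4$, and that $R$ is the sphere spectrum or a discrete ring.
Then $\MSp(R)_{T(n)}$ is equivalent to the $\infty$-category defined in the same way from classical smooth schemes over $\pi_0R$.
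\end{thmX}

\begin{thmX}\label{thm:C}
For every connective $\Ei$-ring $R$, the map of presheaves $\K(X)\to\K(X_\cl)$ becomes invertible in $\MSp(R)_{T(n)}$.
If $n\ge2$, every natural transformation from $\K$ to the cohomology theory represented by a motivic spectrum is null after $T(n)$-localization.
\end{thmX}

Thus a ring with redshift in some height $n\ge2$, such as the sphere or $ku$, has no motivic spectrum of which K-theory is even a retract.
This does not rule out motivic filtrations constructed by other means, as in \cite{HRW}.
It shows that they cannot come from a motivic spectrum representing K-theory on the smooth site.

The three theorems are consequences of the following one (see Theorem~\ref{thm:acyclic}).
It replaces the contractibility of vector bundles in the proof of the localization theorem \cite{MV,Kh}.

\begin{thmX}[Acyclicity]\label{thm:D}
Let $N$ be a presheaf of $(n+2)$-connective $\cO$-modules on smooth $R$-spaces.
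Then the presheaf of spaces $\Omega^\infty N$ becomes contractible in $\MSp(R)_{T(n)}$.
\end{thmX}

We do not know whether the $(n+1)$-truncation in Theorem~\ref{thm:A} can always be replaced by the $0$-truncation, and we do not claim that the bound is optimal.
The restriction to positive height is necessary: over $\bQ$, spectral and derived geometry agree, and Hodge cohomology is a motivic spectrum which sees the whole structure sheaf.

\subsection{Outline}

Section~\ref{sec:motivic} contains the definitions.
In Section~\ref{sec:results} we state the acyclicity theorem in a slightly stronger form and deduce Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C}.
Section~\ref{sec:proof} proves it, in three steps:
\begin{itemize}
\item An invertible object has an abelian group of automorphisms, so commutators in $\PGL_2$ act trivially on the reduced motive of $\bP^1$.
For commutators of finite order prime to $p$, this is witnessed by a \emph{finite} complex of smooth spaces (Lemma~\ref{lem:mobius-trivial}).
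\item In a $K(1)$-local $\cO$-algebra, the coordinate $z$ on $\Gm$ has a logarithm $\ell(z)$ in the sense of Rezk \cite{Re}.
Rescaling $z$ translates $\ell(z)$ by a rationally invertible constant.
This is incompatible with the first step unless the algebra is zero (Proposition~\ref{prop:log}).
\item By Hahn's theorem \cite{Ha}, vanishing at height one propagates to all greater heights.
The finiteness in the first step lets us carry these vanishings through $\Omega^\infty$ (Subsection~\ref{ssec:proof}).
\end{itemize}

We indicate the closest earlier work.
The deduction of Theorem~\ref{thm:A} from Theorem~\ref{thm:D} follows the pattern of \cite{MV,Kh}.
Homotopies on $\bP^1$ coming from its invertibility are a basic tool of \cite{AHI}.
The third step is modelled on Bousfield's results on infinite loop spaces \cite{Bo}, as used by Land--Mathew--Meier--Tamme \cite{LMMT}.
Power operations have also been used to obstruct \emph{flat} lifts of schemes and group schemes to the sphere; see for instance \cite{Sz}.
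Finally, Burghardt \cite{Bu} has shown that, over derived schemes on which $p$ is invertible, mod $p$ motivic spectra in the sense of \cite{AHI} are automatically $\A^1$-invariant.
That fails in the situation considered here.
For example, $K(1)$-local topological cyclic homology of the classical truncation is a motivic spectrum.
It computes the $K(1)$-local K-theory of the $p$-adic generic fibre \cite{BCM}, and it is not $\A^1$-invariant.

\subsection{Notation and conventions}

We follow \cite{HA,SAG}.
Spectral algebraic spaces are quasi-compact and quasi-separated, with connective structure sheaf.
We write $\Sm_{/S}$ for the $\infty$-category of smooth $S$-spaces as in \cite{Kh}, and $\Sm_{/R}$ if $S=\Spec R$.
The free $\Ei$-$R$-algebra on generators $x_1,\dots,x_d$ is $R\{x_1,\dots,x_d\}$, and its spectrum is $\A^d$.

Presheaves of spaces on $\cC$ form $\PSh(\cC)$, with Yoneda embedding $\h$ and the cartesian monoidal structure.
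Tensor products and truncations of presheaves of spectra are formed sectionwise, as is $\Omega^\infty$.
Mapping spectra are denoted by $\map$.
The prime $p$ and the height $n\ge1$ are fixed throughout, and $K(i)$ denotes Morava K-theory at $p$.

\section{Motivic spectra}\label{sec:motivic}

\subsection{The projective line}

\begin{notat}
Let $\cO$ be the presheaf of connective $\Ei$-rings $X\mapsto\tau_{\ge0}\Gamma(X,\cO_X)$ on $\Sm_{/S}$.
Thus $\Omega^\infty\cO=\h(\A^1)$.
An \emph{$\cO$-module} is a module over $\cO$ in presheaves of spectra.
\end{notat}

\begin{defn}
The \emph{smooth projective line} $\bP^1$ classifies line bundles $L$ together with a map $\cO^2\to L$ which is surjective on $\pi_0$ (see \cite[\S19.2.6]{SAG}).
It is covered by two copies $V_0$ and $V_\infty$ of $\A^1$, with coordinates $z$ and $z^{-1}$, which contain the sections $0$ and $\infty$ respectively.
Their intersection is $\Gm=\Spec\bS\{z\}[z^{-1}]$.
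\end{defn}

\begin{constr}\label{constr:mobius}
Let $U=\Spec B$, and let $q$ be an integer invertible in $B$.
The group $\GL_2(B)$ acts on $\bP^1_U$, and $\pi_0\GL_2(B)=\GL_2(\pi_0B)$.
A scalar matrix acts by a map homotopic to the identity, the homotopy being given by the same scalar acting on $L$.
We obtain a homomorphism
\[
\PGL_2(\bZ[1/q])\to\pi_0\Aut_U(\bP^1_U).
\]
We write elements of the source as M\"obius transformations, and put $\mu_a(z)=az$.
\end{constr}

\begin{lem}\label{lem:group}
Let either $q=2$ and $\gamma(z)=-1/z$, or $q=3$ and $\gamma(z)=1-1/z$.
Put $G=\PGL_2(\bZ[1/q])$.
Then:

\noindent{\em(i)} $\gamma^q=1$ and $\gamma(0)=\infty$;

\noindent{\em(ii)} $\gamma$ lies in the commutator subgroup of $G$;

\noindent{\em(iii)} $\mu_{q^2}$ lies in the normal subgroup generated by $\gamma$.
\end{lem}

\begin{proof}
Assertion (i) is immediate.
Put $w(z)=-1/z$, $e(z)=z+1$ and $\rho=ew$, so that $\gamma=w$ if $q=2$ and $\gamma=\rho$ if $q=3$.
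We have
\[
\mu_qe\mu_q^{-1}=e^q,\qquad \mu_{q^2}=\mu_qw\mu_q^{-1}w^{-1}.
\]
The element $\rho$ has order $3$ and is conjugate to its inverse by $z\mapsto1/z$, so it is trivial in the abelianization.
If $q=2$, the first identity shows the same for $e$, and hence for $w=e^{-1}\rho$.
This proves (ii).

For $q=2$, assertion (iii) follows from the second identity.
For $q=3$, work modulo the normal subgroup generated by $\rho$.
There $e\equiv w$ and $w^2=1$, so $\mu_3w\mu_3^{-1}\equiv e^3\equiv w$.
The second identity gives $\mu_9\equiv1$.
\end{proof}

\begin{warn}
There is also a \emph{flat} projective line, glued from two copies of the spectrum of the monoid algebra $\bS[\mathbf N]$.
K-theory satisfies the projective bundle formula for it (see \cite{CK}).
Our results do not apply to the flat line, which is not an object of the smooth site and does not carry the action of Construction~\ref{constr:mobius}.
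\end{warn}

\subsection{Motivic spectra and realizations}

\begin{defn}
Let $\bT$ be the fibre of $\Sigma^\infty_+\bP^1\to\Sigma^\infty_+S$.
We define $\MSp(S)$ by $\otimes$-inverting $\bT$, in the sense of \cite{Rob}, in Nisnevich sheaves of spectra on $\Sm_{/S}$.
Its objects are called \emph{motivic spectra}.
For $E\in\MSp(S)$ and $X\in\Sm_{/S}$, we put $E(X)=\map(\Sigma^\infty_+X,E)$.
\end{defn}

\begin{defn}
Let $\cD$ be a presentably symmetric monoidal stable $\infty$-category.
A \emph{realization} is a colimit-preserving symmetric monoidal functor $\M:\PSh(\Sm_{/S})\to\cD$ such that:

\noindent(a) $\M(\varnothing)=0$, and $\M$ takes the square of any cover by two quasi-compact opens to a cocartesian square;

\noindent(b) the fibre of $\M(\bP^1)\to\one$ is $\otimes$-invertible.

\noindent
We also write $\M$ for its unique extension to presheaves of spectra.
\end{defn}

Any colimit-preserving symmetric monoidal functor out of $\MSp(S)$ defines a realization.

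\begin{rem}\label{rem:compact}
Nisnevich descent is equivalent to excision \cite[Thm.~2.2.6]{Kh}, so representable sheaves of spectra are compact generators, and $\bT$ is compact.
By the universal property, we may invert $\bT$ on compact objects and then pass to Ind-objects.
Hence $\MSp(S)$ is compactly generated and each $\Sigma^\infty_+X$ is compact in it.
\end{rem}

\begin{rem}\label{rem:descent}
Let $\cX$ be the $\infty$-topos of Nisnevich sheaves on $\Sm_{/S}$.
For $U$ \'etale over $S$, universal properties give $\MSp(U)\simeq\MSp(S)\otimes_\cX\cX_{/U}$.
For any presentable $\cX$-module $\cD$, the functor $U\mapsto\cD\otimes_\cX\cX_{/U}$ takes colimits in $\cX$ to limits.
Hence $\MSp(-)$ satisfies Nisnevich descent, as does its localization $\MSp(-)_{T(n)}$ defined below.
\end{rem}

\begin{rem}
One may impose further relations defined over the sphere, such as excision for the blow-up of $\A^d$ at the origin.
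This gives the spectral analogue of the category of \cite{AHI}.
Doing so amounts to base change along a symmetric monoidal functor out of $\MSp(\bS)$, so all the results below pass to these variants.
\end{rem}

\subsection{Telescopic localization}

\begin{defn}
A presentable stable $\infty$-category is \emph{$T(n)$-local} if all its mapping spectra are $T(n)$-local.
For any presentable stable $\cD$, we write $\cD_{T(n)}$ for its universal $T(n)$-local localization, which is its tensor product with the $\infty$-category of $T(n)$-local spectra.
\end{defn}

\begin{rem}\label{rem:sectionwise}
If $\cD$ is compactly generated, then $\cD_{T(n)}$ consists of the exact functors from $(\cD^\omega)^{\mathrm{op}}$ to $T(n)$-local spectra, and localization is given by composing with $L_{T(n)}$.
By Remark~\ref{rem:compact}, we have $(L_{T(n)}E)(X)\simeq L_{T(n)}(E(X))$ for every motivic spectrum $E$.
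\end{rem}

\begin{rem}\label{rem:kill}
Let $\M$ be a colimit-preserving functor from presheaves of spectra to a $T(n)$-local $\infty$-category.
Its right adjoint takes values in presheaves of $T(n)$-local spectra.
Hence $\M$ kills every presheaf of $T(n)$-acyclic spectra.
\end{rem}

\begin{defn}
A spectrum $N$ is \emph{$n$-small} if $N$ is $1$-connective, $N_{(p)}$ is $(n+1)$-connective, and $N\otimes\bQ$ is $(n+2)$-connective.
A presheaf of spectra is $n$-small if all its values are.
\end{defn}

Every $(n+2)$-connective spectrum is $n$-small.
The $n$-small spectra are closed under colimits, extensions and Postnikov truncations.
If $N$ is an $n$-small module over a connective ring $B$, and $N'$ is a connective $B$-module, then $N'\otimes_BN$ is $n$-small.
We call a space \emph{$T(n)$-acyclic} if its reduced $T(n)$-homology vanishes.

\begin{lem}\label{lem:EM}
Let $N$ be an $n$-small spectrum which is either bounded above, or a module over a connective $\Ei$-ring $B$ that is bounded above.
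Then $\Omega^\infty N$ is $T(n)$-acyclic.
\end{lem}

\begin{proof}
The connected spectra with $T(n)$-acyclic infinite loop space are closed under extensions and filtered colimits.
They include $\Sigma^j\pi$, for an abelian group $\pi$, in each of the following cases.
\begin{itemize}
\item $j\ge1$ and $p$ acts invertibly on $\pi$. The reduced mod $p$ homology then vanishes.
\item $j\ge n+1$ and $\pi$ is torsion. For finite $\pi$ this is \cite[Thm.~E]{CSY}.
\item $j\ge n+2$. The fibre of $\Sigma^j\pi\to\Sigma^j\pi\otimes\bQ$ has torsion homotopy groups in degrees $j-1$ and $j$, so the previous cases apply.
\end{itemize}
This proves the lemma when $N$ is bounded above.
It also covers $\bZ$-modules, which are direct sums of their shifted homotopy groups.
A $B$-module $N$ has a finite filtration whose graded pieces $\Sigma^j\pi_jB\otimes_BN$ are $n$-small $\bZ$-modules.
\end{proof}

\subsection{Truncated sites}

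\begin{defn}
An $R$-algebra is \emph{standard smooth} if it is \'etale over $R\{x_1,\dots,x_d\}$ for some $d\ge0$.
Let $\cC_R\subset\Sm_{/R}$ be the full subcategory of spectra of standard smooth algebras.
For $m\ge0$, let $\cC^m_R$ be the $\infty$-category of affine $R$-schemes $\Spec\tau_{\le m}B$ with $B$ standard smooth.
Truncation defines an essentially surjective functor $t:\cC_R\to\cC_R^m$.
We write $\cO$ for the tautological presheaf of rings on each of these categories.
\end{defn}

Nisnevich sheaves on $\Sm_{/R}$ and on $\cC_R$ are the same, by \cite[Prop.~2.2.13]{Kh} and the proof of \cite[Prop.~2.2.14]{Kh}.
In these terms $\bP^1$ is the pushout of $V_0\leftarrow\Gm\to V_\infty$.

By \'etale rigidity \cite[\S7.5]{HA}, the \'etale algebras over $B$ and over $\tau_{\le m}B$ are the same.
So $\cC_R^m$ has a Nisnevich topology, whose covers and \v Cech nerves are the images under $t$ of those in $\cC_R$.

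\begin{defn}
Let $\MSp^m(R)$ be obtained from Nisnevich sheaves of spectra on $\cC^m_R$ by $\otimes$-inverting the image of $\bT$.
\end{defn}

In particular $\MSp^0(R)$ is the theory built from classical smooth $\pi_0R$-schemes and the classical projective line.

\begin{lem}\label{lem:kan}
Let $u$ be the inclusion $\cC_R\to\Sm_{/R}$ or the functor $t:\cC_R\to\cC^m_R$, and let $u_!$ denote left Kan extension.
If $N$ is an $n$-small $\cO$-module on $\cC_R$, then $u_!N$ is an $n$-small $\cO$-module and $u_!\Omega^\infty N\simeq\Omega^\infty u_!N$.
\end{lem}

\begin{proof}
The functor $u$ preserves finite products, hence so does $u_!$ on presheaves of spaces.
It therefore preserves grouplike commutative monoids, and $u_!\Omega^\infty\simeq\Omega^\infty u_!$ on connective presheaves of spectra.
Since $\Omega^\infty\cO$ is represented by $\A^1$ on the source and by $u(\A^1)$ on the target, the ring map $u_!\cO\to\cO$ is invertible.
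As $u_!$ is symmetric monoidal, it preserves $\cO$-modules.
Finally, the values of $u_!N$ are colimits of values of $N$, so they are $n$-small.
\end{proof}

\section{Results}\label{sec:results}

\subsection{The acyclicity theorem}

\begin{thm}[Acyclicity]\label{thm:acyclic}
Let $R$ be a connective $\Ei$-ring, and let $\M:\PSh(\Sm_{/R})\to\cD$ be a realization with $\cD$ $T(n)$-local.
For every $n$-small $\cO$-module $N$, the map $\M(\Omega^\infty N)\to\one$ is invertible.
\end{thm}

The proof occupies Section~\ref{sec:proof}.
The rest of this section derives the consequences.

\subsection{Invariance under truncation}

\begin{notat}
Let $W$ be the strongly saturated class in $\PSh(\cC_R)$ generated by the projections $G\times\Omega^\infty N\to G$, where $G$ is any presheaf and $N$ is an $n$-small $\cO$-module.
Define $W_m$ in $\PSh(\cC^m_R)$ in the same way.

Both classes are stable under products with any presheaf.
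They are of small generation, because the $n$-small $\cO$-modules form a presentable $\infty$-category and $\Omega^\infty$ preserves filtered colimits.
\end{notat}

\begin{lem}\label{lem:unit}
Let $m\ge0$, and suppose that $\tau_{>m}B$ is $n$-small for every standard smooth $R$-algebra $B$.
Then:

\noindent{\em(i)} the unit $G\to t^*t_!G$ belongs to $W$ for every $G\in\PSh(\cC_R)$;

\noindent{\em(ii)} $t_!$ induces an equivalence $\PSh(\cC_R)[W^{-1}]\simeq\PSh(\cC^m_R)[W_m^{-1}]$.
\end{lem}

\begin{proof}
Both $t_!$ and $t^*$ preserve colimits, so for (i) we may take $G=\h(X)$, where $X=\Spec A$ is \'etale over $\A^d$.
On $\Spec B$ the unit is the map
\[
\Map_R(A,B)\to\Map_R(A,\tau_{\le m}B).
\]
The map $B\to\tau_{\le m}B$ is invertible on $\pi_0$.
By \'etale rigidity, the unit for $X$ is therefore a base change of the unit for $\A^d$, which is
\[
\Omega^\infty\cO^d\to\Omega^\infty\tau_{\le m}\cO^d.
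\]
This is a principal $\Omega^\infty\tau_{>m}\cO^d$-bundle, and it is surjective on $\pi_0$ of sections.
Its base change to any representable $\h(Y)$ is thus the projection $\h(Y)\times\Omega^\infty\tau_{>m}\cO^d\to\h(Y)$, which lies in $W$.
Since colimits are universal, (i) follows.

By Lemma~\ref{lem:kan} we have $t_!W\subset W_m$.
We also have $t^*W_m\subset W$, since $t^*$ preserves colimits, products, $\Omega^\infty$ and $n$-small $\cO$-modules.
For (ii), it remains to see that the counit $t_!t^*G'\to G'$ lies in $W_m$.
We may assume that $G'$ is representable, and hence of the form $t_!G$.
The counit is then a retraction of the image under $t_!$ of the unit of $G$.
It lies in $W_m$ by (i) and the two-out-of-three property.
\end{proof}

\begin{prop}\label{prop:compare}
Under the hypothesis of Lemma~\ref{lem:unit}, the functor $t_!$ induces a symmetric monoidal equivalence
$\MSp(R)_{T(n)}\simeq\MSp^m(R)_{T(n)}$.
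\end{prop}

\begin{proof}
We compare universal properties.
Let $\cD$ be presentably symmetric monoidal, stable and $T(n)$-local.
All functors in this proof are symmetric monoidal and preserve colimits.

A functor $\MSp(R)_{T(n)}\to\cD$ is the same as a functor $\PSh(\cC_R)\to\cD$ which satisfies Nisnevich descent and makes $\bT$ invertible.
Every such functor inverts $W$, by Theorem~\ref{thm:acyclic} and Lemma~\ref{lem:kan}.

Functors out of $\MSp^m(R)_{T(n)}$ have the analogous description in terms of $\cC^m_R$.
They all invert $W_m$, by Lemma~\ref{lem:EM} and Remark~\ref{rem:kill}, since $\cO$ is bounded above on $\cC^m_R$.

By Lemma~\ref{lem:unit}(ii), composition with $t_!$ identifies the functors inverting $W_m$ with those inverting $W$.
The two conditions correspond under this identification, since the \v Cech nerves and the object $\bT$ on $\cC^m_R$ are the images of those on $\cC_R$.
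\end{proof}

\begin{thm}\label{thm:truncation}
Let $i:S'\to S$ be a morphism of spectral algebraic spaces which is invertible on $(n+1)$-truncations.
Then $i^*:\MSp(S)_{T(n)}\to\MSp(S')_{T(n)}$ is an equivalence.
\end{thm}

\begin{proof}
By Remark~\ref{rem:descent} and induction on a scallop decomposition, as in the proof of \cite[Prop.~2.2.13]{Kh}, we may assume that $S=\Spec R$.
Then $S'=\Spec R'$ is affine too.

The hypothesis of Lemma~\ref{lem:unit} always holds for $m=n+1$.
By Proposition~\ref{prop:compare}, it suffices to check that $\cC^{n+1}_R$ and $\cC^{n+1}_{R'}$ are the same full subcategory of schemes over $\tau_{\le n+1}R\simeq\tau_{\le n+1}R'$.
Every standard smooth $R'$-algebra has the form $B\otimes_RR'$ with $B$ standard smooth, by \'etale rigidity.
Moreover $\tau_{\le n+1}(B\otimes_RR')\simeq\tau_{\le n+1}B$.
\end{proof}

\begin{cor}
Let $E\in\MSp(S)$ be any motivic spectrum.

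\noindent{\em(i)} With $i$ as above, the map $E(X)\to(i^*E)(X\times_SS')$ is a $T(n)$-equivalence for every $X\in\Sm_{/S}$.

\noindent{\em(ii)} If $S=\Spec R$, the functor $B\mapsto L_{T(n)}E(\Spec B)$ on standard smooth algebras factors through $B\mapsto\tau_{\le n+1}B$.
\end{cor}

\begin{proof}
Combine Remark~\ref{rem:sectionwise} with Theorem~\ref{thm:truncation} for (i), and with Proposition~\ref{prop:compare} for (ii).
\end{proof}

\begin{thm}\label{thm:classical}
Suppose that $2p\ge n+4$ and that $\tau_{\ge1}R$ is $n$-small.
Then $\MSp(R)_{T(n)}\simeq\MSp^0(R)_{T(n)}$.
If $2p\ge n+4$, the second hypothesis holds when $R$ is discrete or is the sphere spectrum.
\end{thm}

\begin{proof}
We verify the hypothesis of Lemma~\ref{lem:unit} for $m=0$.
The spectrum $R\{x_1,\dots,x_d\}$ is a direct sum, indexed by monomials, of spectra $R\otimes\Sigma^\infty_+BG$ with $G$ a product of symmetric groups.
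Its $1$-connective cover is therefore a sum of extensions of $\tau_{\ge1}R$ by $R\otimes\Sigma^\infty BG$.

The reduced homology of $BG$ is torsion, and vanishes $p$-locally in degrees less than $2p-3$ \cite{Na}.
Since $2p-3\ge n+1$, the spectrum $\Sigma^\infty BG$ is $n$-small.
Hence $\tau_{\ge1}R\{x_1,\dots,x_d\}$ is $n$-small, and the same follows for \'etale extensions by flatness.
Proposition~\ref{prop:compare} now gives the equivalence.

For the last assertion, the positive stable stems are finite and have no $p$-torsion below degree $2p-3$.
\end{proof}

\subsection{Algebraic K-theory}

We use the following results of \cite[Thm.~A and \S4]{LMMT}.
If a ring spectrum $B$ is $T(i)$-acyclic for $1\le i\le n$ and $n\ge2$, then $\K(B)$ is $T(n)$-acyclic.
If $B$ is connective and $T(1)$-acyclic, then $\K(B)\to\K(\pi_0B)$ is a $T(1)$-equivalence.
In particular, for $B$ connective and bounded above, $\K(B)\to\K(\pi_0B)$ is a $T(n)$-equivalence for every $n\ge1$.

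\begin{thm}\label{thm:K}
The map $\K\to\K((-)_\cl)$ of presheaves on $\Sm_{/R}$ becomes invertible in $\MSp(R)_{T(n)}$.
If $n\ge2$, both presheaves become zero.
In that case, for every $E\in\MSp(R)$ and every natural transformation $\K\to E(-)$, the induced transformation $L_{T(n)}\K\to L_{T(n)}E(-)$ is null.
\end{thm}

\begin{proof}
We may restrict to $\cC_R$.
Write $\tau=\tau_{\le n+1}$, and let $\M$ be the canonical functor to $\MSp(R)_{T(n)}$.
It inverts $W$, as in the proof of Proposition~\ref{prop:compare}.

The presheaf $\GL_r$ is represented by an open subscheme of $\A^{r^2}$ which lies in $\cC_R$.
By Lemma~\ref{lem:unit}(i), the map $\GL_r\to\GL_r\circ\tau$ lies in $W$.
Let $\mathcal V=\coprod_r\mathrm{B}\GL_r$ be the presheaf of commutative monoids of finite free modules.
The class $W$ is closed under finite products and colimits.
It therefore contains $\mathcal V\to\mathcal V\circ\tau$, together with the maps induced on all iterated bar constructions $\mathrm B^k\mathcal V$.

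The group completion of $\mathcal V$, as a presheaf of spectra, is
\[
\K^{\mathrm{free}}=\varinjlim_k\Sigma^{-k}\Sigma^\infty\mathrm B^k\mathcal V.
\]
So $\M$ inverts $\K^{\mathrm{free}}\to\K^{\mathrm{free}}\circ\tau$.
On a connective ring, $\K^{\mathrm{free}}\to\K$ is an isomorphism on positive homotopy groups \cite[Lem.~9.39]{BGT}, and hence a $T(n)$-equivalence.
By Remark~\ref{rem:kill}, $\M$ inverts $\K\to\K\circ\tau$.

By the results just quoted, $\K\circ\tau\to\K\circ\pi_0$ is a sectionwise $T(n)$-equivalence, and both sides are $T(n)$-acyclic if $n\ge2$.
This proves the first two assertions.
The last follows by adjunction and Remark~\ref{rem:sectionwise}.
\end{proof}

Together with Theorem~\ref{thm:redshift}, this gives:

\begin{cor}
Suppose that $R$ is not $T(i)$-acyclic for some $i\ge1$.
Then $\K$ is not a retract of $E(-)$ for any $E\in\MSp(R)$. \qed
\end{cor}

\section{Proof of the acyclicity theorem}\label{sec:proof}

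Throughout this section $S=\Spec R$, and $\M:\PSh(\Sm_{/S})\to\cD$ is a realization with $\cD$ $T(n)$-local.
We write $\cP$ for the $\infty$-category of presheaves of spectra on $\Sm_{/S}$, and identify a spectrum with the corresponding constant presheaf.

\subsection{A finite localization}

It would not be enough to show that $\M(\cO)=0$, because $\Sigma^\infty\Omega^\infty$ need not preserve acyclic objects.
We keep track of the finite complexes that are responsible for this vanishing.

\begin{constr}
Let $\cK_0\subset\cP$ be the full subcategory of \emph{compact} objects killed by $\M$.
Let $\cK$ be its closure under filtered colimits.
Since $\Sm_{/S}$ has finite products, the compact objects of $\cP$ are closed under tensor products, and $\cK$ is a localizing $\otimes$-ideal.

The associated localization of $\cO$ is a map $\cO\to F$ of presheaves of $\Ei$-rings.
Its fibre lies in $\cK$, and $\map(C,F)=0$ for all $C\in\cK_0$.
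Define a presheaf of $K(1)$-local $\Ei$-rings by
\[
A(X)=L_{K(1)}F(X).
\]
\end{constr}

\begin{lem}\label{lem:orthogonal}
We have $\map(C,A)=0$ for all $C\in\cK_0$.
In particular $A(\varnothing)=0$, and $A$ has Mayer--Vietoris sequences for covers by two quasi-compact opens.
\end{lem}

\begin{proof}
The natural map $L_{K(1)}\map(C,F)\to\map(C,A)$ is invertible for representable $C$, and hence for all compact $C$.
This gives the first claim.
For the second, the total cofibre of the square of such a cover is compact and is killed by $\M$; the same holds for $\Sigma^\infty_+\varnothing$.
\end{proof}

\begin{notat}
Put $q=2$ if $p$ is odd and $q=3$ if $p=2$.
Let $\gamma$ be as in Lemma~\ref{lem:group}.
Put $\mu=\mu_{q^2}$ and $U=\Spec R[1/q]$.
\end{notat}

\begin{lem}\label{lem:mobius-trivial}
The automorphisms $\gamma$ and $\mu$ act as the identity on $\pi_*A(\bP^1_U)$.
\end{lem}

\begin{proof}
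Since $U$ is open in $S$, the object $\M(U)$ is the unit of the $\otimes$-ideal $\M(U)\otimes\cD$.
So the ring $\pi_0\End(\M(U))$ is commutative.
The fibre of $\M(\bP^1_U)\to\M(U)$ is $\M(\bT)\otimes\M(U)$.
As $\M(\bT)$ is invertible, this fibre has the same commutative ring of endomorphisms.
By Lemma~\ref{lem:group}(ii), $\gamma$ acts on it as the identity.

Consider the endomorphism
\[
\nu=1+\gamma+\dots+\gamma^{q-1}
\]
of $\Sigma^\infty_+\bP^1_U$ in $\cP$.
The map $\M(\nu)$ induces multiplication by $q$ on both $\M(U)$ and $\M(\bT)\otimes\M(U)$.
Since $\cD$ is $p$-local and $q\ne p$, it is invertible.
The cofibre of $\nu$ is compact, so it lies in $\cK_0$.

By Lemma~\ref{lem:orthogonal}, $\nu^*$ is bijective on $\pi_*A(\bP^1_U)$.
But $(\gamma^*-1)\nu^*=0$, because $\gamma^q=1$.
Hence $\gamma^*=1$.
The elements of $\PGL_2(\bZ[1/q])$ acting trivially form a normal subgroup, which contains $\mu$ by Lemma~\ref{lem:group}(iii).
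\end{proof}

This lemma is the only place where the invertibility of $\M(\bT)$ is used.

\subsection{The logarithm}

We need three facts about $\Ei$-rings.

\begin{thm}\label{thm:inputs}
\leavevmode

\noindent{\em(i) (Rezk \cite[Thm.~1.9]{Re})}
For $K(1)$-local $\Ei$-rings $B$, there is a natural group homomorphism $\ell:(\pi_0B)^\times\to\pi_0B$.
For $B=KU_p^\wedge$ it is given by $\ell(a)=\frac1p\log(a^{p-1})$, $a\in\bZ_p^\times$.

\noindent{\em(ii) (Mathew--Naumann--Noel \cite{MNN})}
An $\Ei$-ring $B$ with $B\otimes\bQ=0$ is $K(1)$-acyclic.

\noindent{\em(iii) (Hahn \cite{Ha}; see also \cite[Lem.~2.3]{LMMT})}
A $K(1)$-acyclic $\Ei$-ring is $T(i)$-acyclic for every $i\ge1$.
\end{thm}

The map $\pi_0L_{K(1)}\bS\to\pi_0KU_p^\wedge=\bZ_p$ is a rational isomorphism, and $\log(q^{2(p-1)})\neq0$.
By (i) and naturality, $\ell(q^2)$ is therefore a unit in $\pi_0B\otimes\bQ$ for every $K(1)$-local $\Ei$-ring $B$.

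\begin{prop}\label{prop:log}
The $\Ei$-ring $F(S)$ is $T(i)$-acyclic for every $i\ge1$.
\end{prop}

\begin{proof}
In this proof $V_0$, $V_\infty$ and $\Gm$ are taken over $U$.
Using the ring map $\cO\to A$, put
\[
c=\ell(q^2)\in\pi_0A(U),\qquad x=\ell(z)\in\pi_0A(\Gm).
\]
We also write $c$ for its pullback to any smooth $U$-space.
The automorphism $\mu$ preserves $V_0$ and $V_\infty$, and it fixes the sections $0$ and $\infty$ up to homotopy.
It satisfies $\mu^*c=c$ and $\mu^*x=x+c$.
It acts on the Mayer--Vietoris sequence
\[
\pi_0A(\bP^1_U)\to\pi_0A(V_0)\oplus\pi_0A(V_\infty)\to\pi_0A(\Gm)\xrightarrow{\partial}\pi_{-1}A(\bP^1_U),
\]
whose middle map is $(a,b)\mapsto a-b$.

\noindent\emph{Step 1.}
By Lemma~\ref{lem:mobius-trivial}, the class $\partial(x^2)$ is fixed by $\mu^*$.
Since $c^2$ extends over $V_0$, we have $\partial(c^2)=0$.
Hence
\[
0=\partial\bigl((x+c)^2-x^2\bigr)=\partial(2cx).
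\]
So $2cx=a-b$ for some $a\in\pi_0A(V_0)$ and $b\in\pi_0A(V_\infty)$.

\noindent\emph{Step 2.}
Put $a'=\mu^*a-a$ and $b'=\mu^*b-b$.
Then $0^*a'=0$ and $\infty^*b'=0$.
Applying $\mu^*-1$ to the equation of Step~1 gives $2c^2=a'-b'$ on $\Gm$.
The pair $(a',b'+2c^2)$ therefore comes from a class $s\in\pi_0A(\bP^1_U)$, and
\[
0^*s=0,\qquad\infty^*s=2c^2.
\]
On the other hand $\gamma\circ0\simeq\infty$, and $\gamma^*s=s$ by Lemma~\ref{lem:mobius-trivial}.
So $\infty^*s=0^*s$, which means that $2c^2=0$ in $\pi_0A(U)$.

\noindent\emph{Step 3.}
As $c$ is rationally a unit, $A(U)\otimes\bQ=0$.
Since $A(U)$ is $K(1)$-local, Theorem~\ref{thm:inputs}(ii) gives $A(U)=0$.
The presheaf $A$ also vanishes on $\Spec R[1/p]$ and on $\Spec R[1/pq]$, since a $K(1)$-local ring in which $p$ is invertible is zero.
The opens $U$ and $\Spec R[1/p]$ cover $S$, so $A(S)=0$ by Mayer--Vietoris.
Thus $F(S)$ is $K(1)$-acyclic, and Theorem~\ref{thm:inputs}(iii) applies.
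\end{proof}

\subsection{Negligible presheaves}

\begin{constr}
For a connective $N\in\cP$, the presheaf $\Omega^\infty N$ is a commutative monoid.
So
\[
H(N)=\M(\Omega^\infty N)
\]
is a commutative algebra in $\cD$.
The inclusion of grouplike commutative monoids into all commutative monoids preserves colimits, and so does the functor induced by $\M$ on commutative algebras.
Hence $H$ is a colimit-preserving functor from connective presheaves to $\CAlg(\cD)$.

We say that $N$ is \emph{negligible} if $H(N)$ is the initial algebra $\one$.
Equivalently, $\M(\Omega^\infty N)\to\one$ is invertible.
\end{constr}

\begin{rem}\label{rem:negligible}
The following properties are immediate; the last uses Remark~\ref{rem:kill}.

\noindent(a) Negligible presheaves are closed under colimits and retracts.

\noindent(b) If $N'\to N\to N''$ is a cofibre sequence of connective presheaves and $N'$ is negligible, then $H(N)\to H(N'')$ is invertible.

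\noindent(c) If $\Omega^\infty N(X)$ is $T(n)$-acyclic for every $X$, then $N$ is negligible.
\end{rem}

\begin{lem}\label{lem:finite}
Let $C\in\cK_0$.
There is an integer $k_0$ such that $\Sigma^kC\otimes N$ is connective and negligible for all $k\ge k_0$ and all connective $N\in\cP$.
\end{lem}

\begin{proof}
We may replace $C$ by $C\oplus\Sigma C$.
By \cite{Th}, we may then assume that $C$ is built from finitely many cells $\Sigma^j\Sigma^\infty_+\h(X)$.

For a pointed presheaf of spaces $Z$, a map from such a cell to $\Sigma^\infty Z$ is an element of a stable homotopy group of $Z(X)$.
It is thus realized by a map of pointed presheaves after finitely many suspensions.
By induction on the cells, $\Sigma^{k_0}C\simeq\Sigma^\infty Z$ for some $k_0$ and some pointed presheaf $Z$ with connected values.

Connective presheaves are generated under colimits by the $\Sigma^\infty_+\h(Y)$.
It therefore suffices to show that $\Sigma^\infty Z'$ is negligible for $Z'=Z\wedge\h(Y)_+$.
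Since $\M(C)=0$, the base point $\one\to\M(Z')$ is invertible.
Since $Z'$ has connected values, the free commutative monoid on the pointed presheaf $Z'$ is grouplike, and so it equals $\Omega^\infty\Sigma^\infty Z'$.
Hence
\[
H(\Sigma^\infty Z')\simeq\Sym(\M(Z'))\otimes_{\Sym(\one)}\one\simeq\one.\qedhere
\]
\end{proof}

\subsection{The proof}\label{ssec:proof}

We now prove Theorem~\ref{thm:acyclic}.

\noindent\emph{Step 1: generalized Moore spectra.}
We construct connective finite spectra $Y_1,\dots,Y_{n+1}$, with $Y_i$ of type $i$, starting from $Y_1=\bS/p$.
Given $Y_i$ with $i\le n$, choose a $v_i$-self map $v:\Sigma^dY_i\to Y_i$ with $d>0$ \cite{HS}.
By Proposition~\ref{prop:log}, we have $Y_i[v^{-1}]\otimes F(S)=0$.
Since $Y_i$ is finite, we may replace $v$ by an iterate so that the composite
\[
\Sigma^dY_i\xrightarrow{v}Y_i\to Y_i\otimes F(S)
\]
is null.
Let $Y_{i+1}$ be the cofibre of $v$.

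The map $\Sigma^dY_i\xrightarrow{v}Y_i\to Y_i\otimes\cO$ in $\cP$ then lifts to the fibre of $Y_i\otimes\cO\to Y_i\otimes F$.
That fibre is a filtered colimit of objects of $\cK_0$, and $\Sigma^dY_i$ is compact in $\cP$.
So the map factors through some $C_i\in\cK_0$.
For any $\cO$-module $N$, tensoring with $N$ and using the action gives a factorization of $v\otimes N$ as
\begin{equation}\label{eq:factor}
\Sigma^dY_i\otimes N\to C_i\otimes N\to Y_i\otimes N.
\end{equation}

\noindent\emph{Step 2: descending induction.}
We claim that for each $1\le i\le n+1$ there is an integer $k_i$ such that $\Sigma^kY_i\otimes N$ is negligible for all $k\ge k_i$ and all connective $\cO$-modules $N$.

The finite spectrum $Y_{n+1}$ is $T(n)$-acyclic, so it belongs to $\cK_0$.
The case $i=n+1$ therefore follows from Lemma~\ref{lem:finite}.

Suppose that the claim holds for $i+1$, and consider the cofibre sequence
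\[
\Sigma^{k-1}Y_{i+1}\otimes N\to\Sigma^{k+d}Y_i\otimes N\xrightarrow{v}\Sigma^kY_i\otimes N.
\]
For $k>k_{i+1}$ the first term is negligible, so $H(v)$ is invertible by Remark~\ref{rem:negligible}(b).
By \eqref{eq:factor} and Lemma~\ref{lem:finite}, $H(v)$ factors through $H(\Sigma^kC_i\otimes N)\simeq\one$ once $k$ exceeds a bound independent of $N$.
Then $H(\Sigma^kY_i\otimes N)$ is a retract of the initial algebra, and so is itself initial.
This proves the claim.

\noindent\emph{Step 3: highly connective modules.}
Put $k=\max(k_1,0)+1$, and let $N$ be a $k$-connective $\cO$-module.
By the case $i=1$, the fibre $\Sigma^{-1}N/p$ of $p:N\to N$ is negligible.
So $H(p)$ is invertible, and $H(N)\simeq H(N[1/p])$.
The values of $\Omega^\infty N[1/p]$ are connected infinite loop spaces whose homotopy groups are $\bZ[1/p]$-modules.
They have trivial reduced mod $p$ homology and are thus $T(n)$-acyclic.
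By Remark~\ref{rem:negligible}(c), $N$ is negligible.

\noindent\emph{Step 4: conclusion.}
Let $N$ be any $n$-small $\cO$-module.
Since $\cO$ is connective, $\tau_{\ge k}N$ is again an $\cO$-module, and it is negligible by Step~3.
The presheaf $\tau_{<k}N$ is $n$-small and bounded above, so it is negligible by Lemma~\ref{lem:EM} and Remark~\ref{rem:negligible}(c).
By Remark~\ref{rem:negligible}(b), $H(N)\simeq H(\tau_{<k}N)\simeq\one$. \qed

\begin{thebibliography}{LMMT}

\bibitem[AHI]{AHI} T.~Annala, M.~Hoyois, R.~Iwasa, \emph{Algebraic cobordism and a Conner--Floyd isomorphism for algebraic K-theory}, J. Amer. Math. Soc. \textbf{38} (2025).

\bibitem[AI]{AI} T.~Annala, R.~Iwasa, \emph{Motivic spectra and universality of K-theory}, arXiv:2204.03434.

\bibitem[BCM]{BCM} B.~Bhatt, D.~Clausen, A.~Mathew, \emph{Remarks on $K(1)$-local K-theory}, Selecta Math. \textbf{26} (2020).

\bibitem[BGT]{BGT} A.~Blumberg, D.~Gepner, G.~Tabuada, \emph{A universal characterization of higher algebraic K-theory}, Geom. Topol. \textbf{17} (2013).

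\bibitem[Bo]{Bo} A.~K.~Bousfield, \emph{On the telescopic homotopy theory of spaces}, Trans. Amer. Math. Soc. \textbf{353} (2001).

\bibitem[BSY]{BSY} R.~Burklund, T.~Schlank, A.~Yuan, \emph{The chromatic Nullstellensatz}, arXiv:2207.09929.

\bibitem[Bu]{Bu} V.~Burghardt, \emph{Loyalty of the affine line in motivic homotopy theory}, arXiv:2610.11802.

\bibitem[CK]{CK} D.-C.~Cisinski, A.~A.~Khan, \emph{$\A^1$-homotopy invariance in spectral algebraic geometry}, arXiv:1705.03340.

\bibitem[CSY]{CSY} S.~Carmeli, T.~Schlank, L.~Yanovski, \emph{Ambidexterity in chromatic homotopy theory}, Invent. Math. \textbf{228} (2022).

\bibitem[Ha]{Ha} J.~Hahn, \emph{On the Bousfield classes of $H_\infty$-ring spectra}, arXiv:1612.04386.

\bibitem[HA]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[HRW]{HRW} J.~Hahn, A.~Raksit, D.~Wilson, \emph{A motivic filtration on the topological cyclic homology of commutative ring spectra}, arXiv:2206.11208.

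\bibitem[HS]{HS} M.~Hopkins, J.~Smith, \emph{Nilpotence and stable homotopy theory II}, Ann. of Math. \textbf{148} (1998).

\bibitem[Kh]{Kh} A.~A.~Khan, \emph{The Morel--Voevodsky localization theorem in spectral algebraic geometry}, Geom. Topol. \textbf{23} (2019); arXiv:1610.06871.

\bibitem[LMMT]{LMMT} M.~Land, A.~Mathew, L.~Meier, G.~Tamme, \emph{Purity in chromatically localized algebraic K-theory}, J. Amer. Math. Soc. \textbf{37} (2024).

\bibitem[Mi]{Mi} S.~Mitchell, \emph{The Morava K-theory of algebraic K-theory spectra}, K-Theory \textbf{3} (1990).

\bibitem[MNN]{MNN} A.~Mathew, N.~Naumann, J.~Noel, \emph{On a nilpotence conjecture of J.~P.~May}, J. Topol. \textbf{8} (2015).

\bibitem[MV]{MV} F.~Morel, V.~Voevodsky, \emph{$\A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES \textbf{90} (1999).

\bibitem[Na]{Na} M.~Nakaoka, \emph{Homology of the infinite symmetric group}, Ann. of Math. \textbf{73} (1961).

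\bibitem[Re]{Re} C.~Rezk, \emph{The units of a ring spectrum and a logarithmic cohomology operation}, J. Amer. Math. Soc. \textbf{19} (2006).

\bibitem[Rob]{Rob} M.~Robalo, \emph{K-theory and the bridge from motives to noncommutative motives}, Adv. Math. \textbf{269} (2015).

\bibitem[Rog]{Rog} J.~Rognes, \emph{Algebraic K-theory of strict ring spectra}, Proceedings of the ICM, Seoul, 2014; arXiv:1403.5998.

\bibitem[SAG]{SAG} J.~Lurie, \emph{Spectral algebraic geometry}, 2018.

\bibitem[Sz]{Sz} R.~Szafarczyk, \emph{An obstruction to lifting schemes to spectral schemes}, arXiv:2607.11853.

\bibitem[Th]{Th} R.~W.~Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. \textbf{105} (1997).

\bibitem[Yu]{Yu} A.~Yuan, \emph{Examples of chromatic redshift in algebraic K-theory}, arXiv:2111.10837.

\end{thebibliography}

\end{document}
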